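\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Limit laws and sharp uniform bounds for the inradius of random lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho_n$ be the inradius of $\{|p_n|<1\}$, where $p_n$ is monic and its $n$ zeros are independent samples from a compactly supported probability measure $\mu$. Krishnapur, Lundberg and Ramachandran bounded $\rho_n$ from below under a regularity assumption on $\mu$, and found its limit in special cases.

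We prove, for every $\mu$, that $\rho_n$ converges in distribution and satisfies a large deviation principle. We also identify its almost sure limit points and characterize the measures for which the limit is deterministic.

We then obtain the optimal bound that is uniform in $\mu$. Among measures on the closed unit disk, the least possible value of $\E\rho_n$ is asymptotic to $\pi/\log n$. For $1/n\ll\epsilon\ll1/\log n$, the largest possible probability that $\rho_n\le\epsilon$ is $(n\epsilon)^{-(\pi/4+o(1))/\epsilon}$.
\end{abstract}

\maketitle

\section{Introduction}

The lemniscate of a monic polynomial $p$ of degree $n$ is the open set $\Lambda=\{z:|p(z)|<1\}$. Its inradius $\rho(\Lambda)$ is the supremum of the radii of the disks that it contains. Our subject is the size of $\rho(\Lambda)$ when the zeros of $p$ are independent and identically distributed.

For zeros in the closed unit disk, Erd\H{o}s, Herzog and Piranian \cite[Problem 3]{EHP} asked whether the inradius is always at least $c/n$, as it is for $z^n-1$. This is now known, and Geng and Qiu \cite{GQ} have shown that the minimal inradius is asymptotic to $\pi/(2n)$. Krishnapur, Lundberg and Ramachandran \cite{KLR} studied the typical case, in which the zeros are drawn from a measure $\mu$. Their main theorem assumes that $\int\log^2|z-w|\,d\mu(w)$ is locally bounded in $z$. It says that any compact subset of the negative set $\Omega^-$ of the logarithmic potential $U_\mu$ lies in $\Lambda$ with overwhelming probability. Thus the inradius is asymptotically at least $\rho(\Omega^-)$. They also showed that it converges to $\rho(\Omega^-)$ if $\Omega^-$ contains the support of $\mu$.

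We strengthen this theorem in two directions. For a fixed measure, we remove all the assumptions and replace the lower bound by a limit law and a large deviation principle (Theorems \ref{thm:main} and \ref{thm:criterion}). The starting point is the maximum principle. A limit of disks inscribed in the lemniscates must lie either in $\Omega^-$ or in the interior of the zero set of $U_\mu$, and on the latter set the sign of $\log|p|$ is decided by Gaussian fluctuations.

The bound $\rho(\Omega^-)$ can be arbitrarily small, or zero, even for measures on the unit disk. So it does not say how far randomness improves on $\pi/(2n)$ when nothing is known about $\mu$. Our second direction answers this question: the sharp uniform bound is $\pi/\log n$ (Theorems \ref{thm:uniform} and \ref{thm:tail}). The constant arises as follows. We show that inradius $\epsilon$ forces the first few normalized power sums of the zeros to be as small as about $e^{-\pi/(2\epsilon)}$. Sampling noise keeps them from being much smaller than $n^{-1/2}$. The two quantities balance at $\epsilon=\pi/\log n$.

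\subsection{Previous results on the inradius}

In the deterministic problem, Pommerenke \cite{Pom} proved a lower bound of order $n^{-2}$, which was improved to order $(n\sqrt{\log n})^{-1}$ in \cite{KLRarea}. The bound $(\log2)/n$ came out of a public discussion in which Price announced the order $1/n$; see the account in \cite{GQ}. On the way to the constant $\pi/2$, Geng and Qiu show that inradius at most $C/n$ forces the zeros to be exponentially close to the unit circle, and their low moments to be exponentially small. They obtain $\pi/2$ by rescaling to an exponential function. Proposition \ref{prop:sums} below combines these two ideas. It holds at every scale, and it has the precise exponent and range of moments that we need.

In the random setting, \cite[Theorem 1.5]{KLR} proves convergence in distribution when $\mu$ is uniform on the unit circle. The authors remark that their method extends to other potentials that vanish on an open set, and our treatment of the Gaussian limit follows theirs. For the uniform measure on the disk, Ghosh, Ramachandran and Shekhar \cite[Proposition 3.1]{GRS} show that the inradius is at least $1-O(\sqrt{\log n/n})$ with high probability. Both \cite{GRS} and the earlier paper \cite{Ghosh} are mainly concerned with the number of components of random lemniscates.

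\subsection{Definitions and Notation}

For $A\subset\C$, let $\rho(A)$ be the supremum of the radii of the disks contained in $A$, with $\rho(A)=0$ if there are none. We fix a probability measure $\mu$ with compact support $S$, and write $\cP$ for the compact space of probability measures on $S$ with the weak topology. For $\nu\in\cP$ put
\[
U_\nu(z)=\int\log|z-w|\,d\nu(w),\qquad r(\nu)=\rho(\{U_\nu<0\}),\qquad Z_\nu=\operatorname{int}\{U_\nu=0\}.
\]
All the sets $\{U_\nu\le0\}$ lie within distance $1$ of $S$. The set $Z_\nu$ is disjoint from $\supp\nu$, because $\Delta U_\nu=2\pi\nu$. We abbreviate
\[
\Omega^-=\{U_\mu<0\},\qquad \Omega^+=\{U_\mu>0\},\qquad Z=Z_\mu .
\]
The identity theorem gives $\partial Z\subset S$, and upper semicontinuity gives $U_\mu\ge0$ on $\partial Z$. Define
\[
\rho_-=\rho(\Omega^-),\qquad \rho_+=\max\Big\{\rho_-,\ \sup_{\nu\in\cP}\rho\big(Z\cap\{U_\nu<0\}\big)\Big\}.
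\]
Let $G$ be the centered Gaussian harmonic function on $Z$ with covariance
\[
\E[G(z)G(z')]=\int\log|z-w|\,\log|z'-w|\,d\mu(w).
\]
Finally, let $H(\nu)$ be the relative entropy of $\nu$ with respect to $\mu$, and set
\[
I(x)=\lim_{\delta\downarrow0}\ \inf\{H(\nu):\nu\in\cP,\ |r(\nu)-x|<\delta\}.
\]

\subsection{Main results}

\textbf{Setting:} $X_1,X_2,\dots$ are independent with law $\mu$, and
\[
p_n(z)=\prod_{j=1}^n(z-X_j),\qquad \Lambda_n=\{|p_n|<1\},\qquad \rho_n=\rho(\Lambda_n).
\]
If $\mu_n$ is the empirical measure of $X_1,\dots,X_n$, then $\rho_n=r(\mu_n)$. As in \cite{KLR}, events hold with overwhelming probability (w.o.p.) if they fail with probability at most $e^{-cn}$, for some $c>0$ and all large $n$.

\begin{thm}\label{thm:main}
Let $\mu$ be any compactly supported probability measure on $\C$.
\begin{enumerate}[(a)]
\item If $K\subset\Omega^-$ and $L\subset\Omega^+\setminus S$ are compact, then $K\subset\Lambda_n$ and $L\cap\Lambda_n=\emptyset$ w.o.p.
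\item The inradius $\rho_n$ converges in distribution to
\[
\max\big\{\rho(\Omega^-),\ \rho(\{z\in Z:G(z)<0\})\big\},
\]
and the support of the limit law is $[\rho_-,\rho_+]$.
\item Almost surely, the set of limit points of $(\rho_n)$ is $[\rho_-,\rho_+]$.
\item The sequence $(\rho_n)$ satisfies the large deviation principle with speed $n$ and good rate function $I$. Moreover $\{I=0\}=[\rho_-,\rho_+]$.
\end{enumerate}
\end{thm}

Part (a) is \cite[Theorem 1.1]{KLR} without its hypothesis on $\mu$. Part (c) turns the inequality $\liminf\rho_n\ge\rho(\Omega^-)$ of \cite[Corollary 1.2]{KLR} into an equality, and part (d) supplies the exponential rates. The next theorem evaluates $\rho_+$.

\begin{thm}\label{thm:criterion}
Either $\rho_+=\max\{\rho(\Omega^-),\rho(Z)\}$, or else $\mu$ is the equilibrium measure of an analytic Jordan curve of capacity one and $0=\rho_-<\rho_+$. Consequently, the following are equivalent:
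\begin{enumerate}[(i)]
\item the limit in distribution of $\rho_n$ is deterministic;
\item $\rho_n\to\rho(\Omega^-)$ almost surely;
\item $\rho(Z)\le\rho(\Omega^-)$.
\end{enumerate}
\end{thm}

The hypothesis $S\subset\Omega^-$ of \cite[Corollary 1.2]{KLR} forces $Z=\emptyset$, so it is a special case of (iii). The second alternative does occur: for the uniform measure on the unit circle, $\rho(Z)=1$ but $\rho_+=1/2$ by \cite[Theorem 1.5]{KLR}.

We now let $\mu$ range over all probability measures on the closed unit disk $\overline\D$. In particular, $\mu$ may depend on $n$.

\begin{thm}\label{thm:uniform}
As $n\to\infty$,
\[
\inf_{\mu}\E\rho_n\sim\frac{\pi}{\log n}.
\]
More precisely, for each $\eta\in(0,1)$ there is $c>0$ such that the following hold for all large $n$.
\begin{enumerate}[(a)]
\item For every $\mu$ on $\overline\D$, we have $\rho_n>(\pi-\eta)/\log n$ with probability at least $1-e^{-c\log^2n}$.
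\item For some $\mu$ on the unit circle, $\rho_n\le(\pi+\eta)/\log n$ with probability at least $1-n^{-c}$.
\end{enumerate}
\end{thm}

Our last theorem covers the scales between this threshold and the deterministic one. Put
\[
Q_n(\epsilon)=\sup_{\mu}\PP(\rho_n\le\epsilon),
\]
where the supremum is again over probability measures on $\overline\D$.

\begin{thm}\label{thm:tail}\leavevmode
\begin{enumerate}[(a)]
\item For each $\eta\in(0,1)$ there are $c,C>0$ such that, for all large $n$,
\[
c\,\frac{\log(n\epsilon)}{\epsilon}\le-\log Q_n(\epsilon)\le C\,\frac{\log(n\epsilon)}{\epsilon}
\qquad\text{whenever}\quad\frac{\pi/2+\eta}{n}\le\epsilon\le\frac{\pi-\eta}{\log n}.
\]
\item If $\epsilon=\epsilon_n$ satisfies $n\epsilon\to\infty$ and $\epsilon\log n\to0$, then
\[
-\log Q_n(\epsilon)\sim\frac{\pi}{4\epsilon}\log(n\epsilon).
\]
\end{enumerate}
\end{thm}

Both constants in the range in (a) are optimal. Indeed, $Q_n((\pi+\eta)/\log n)\to1$ by Theorem \ref{thm:uniform}, and $Q_n((\pi/2-\eta)/n)=0$ for large $n$ by \cite{GQ}. One consequence is that a lower bound holding w.o.p.\ uniformly in $\mu$ cannot be of larger order than $1/n$. In the two end windows $\epsilon\asymp1/n$ and $\epsilon\asymp1/\log n$ we determine the order of $\log Q_n(\epsilon)$, but not its leading constant.

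\begin{example}
The limit can be random even when $\Omega^-\ne\emptyset$. Let $0<t\le1/2$ and $R=3^{-t}$. Let $\lambda$ be the uniform probability measure on $\{|z|=R\}$, and let $\omega$ be the harmonic measure of the disk $\{|z|<R\}$ at the point $R/3$. Since $\omega\le2\lambda$, the formula $\mu=\lambda+t(\delta_{3R}-\omega)$ defines a probability measure. The potential $U_\omega(z)$ equals $\log|z-R/3|$ outside the circle and $\log|z-3R|-\log3$ inside it. Hence
\[
U_\mu(z)=\begin{cases}0,&|z|\le R,\\[2pt] \log|z|+t\log\dfrac{|z-3R|}{|z-R/3|},&|z|>R.\end{cases}
\]
Thus $\rho(Z)=R$ and $3R\in\Omega^-$. As $t\to0$ we have $R\to1$, while $\Omega^-$ lies in shrinking neighborhoods of $\{|z|=1\}\cup\{3\}$. So for small $t$ the limit law has support $[\rho(\Omega^-),R]$, with $0<\rho(\Omega^-)<R$. Spreading the atom uniformly over a sufficiently small circle around $3R$ changes neither $Z$ nor $\Omega^-$. It gives an example that satisfies the regularity assumptions of \cite{KLR}.
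\end{example}

\subsection*{Outline of the paper}
Section \ref{sec:prelim} collects the tools. Theorems \ref{thm:main} and \ref{thm:criterion} are proved in Sections \ref{sec:main} and \ref{sec:criterion}. In Section \ref{sec:uniform} we derive Theorems \ref{thm:uniform} and \ref{thm:tail} from two propositions on power sums, whose proofs occupy Sections \ref{sec:sums} and \ref{sec:anti}.

\section{Preliminary Results}\label{sec:prelim}

The function $r$ is not continuous on $\cP$. Our first two lemmas describe its discontinuities and show how to avoid them. Write $\bar r(\nu)=\rho(\{U_\nu\le0\})$.

\begin{lemma}\label{lem:semi}
For compact $K\subset\C$, the set $\{\nu\in\cP:U_\nu<0\text{ on }K\}$ is open. If $\nu_j\to\nu$ in $\cP$, then
\begin{align}
r(\nu_j)&=\max\big\{r(\nu),\ \rho(Z_\nu\cap\{U_{\nu_j}<0\})\big\}+o(1),\label{eq:r}\\
\bar r(\nu_j)&\le\max\big\{r(\nu),\ \rho(Z_\nu\cap\{U_{\nu_j}\le0\})\big\}+o(1).\label{eq:rbar}
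\end{align}
In particular, $r$ is lower semicontinuous and $\bar r$ is upper semicontinuous.
\end{lemma}

\begin{proof}
The function $(z,\nu)\mapsto U_\nu(z)$ is the decreasing limit of the continuous functions $\int\log\max\{|z-w|,1/m\}\,d\nu(w)$. It is therefore upper semicontinuous; this is the classical principle of descent. The first assertion follows. Applied to closed disks, it gives $\liminf r(\nu_j)\ge r(\nu)$, and hence the inequality $\ge$ in \eqref{eq:r}.

For the upper bounds, let $A_j=\{U_{\nu_j}<0\}$ in the case of \eqref{eq:r}, and $A_j=\{U_{\nu_j}\le0\}$ in the case of \eqref{eq:rbar}. Passing to subsequences, we may assume that $\rho(A_j)\to s>0$ and that nearly maximal disks in $A_j$ converge to an open disk $B$ of radius $s$. Every closed disk $B'\subset B$ lies in $A_j$ for large $j$. The integral of $\log|z-w|$ over $z\in B'$ is continuous in $w$, so the mean of $U_\nu$ over $B'$ is nonpositive. By subharmonicity, $U_\nu\le0$ on $B$. The maximum principle leaves two cases. If $U_\nu<0$ on $B$, then $s\le r(\nu)$. If $U_\nu\equiv0$ on $B$, then $B\subset Z_\nu$ and $s\le\liminf\rho(Z_\nu\cap A_j)$.
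\end{proof}

\begin{lemma}\label{lem:perturb}
Let $\nu\in\cP$ and $\delta>0$.
\begin{enumerate}[(i)]
\item For any open disk $B\subset Z_\nu$, the functions $\log|z-\cdot|$, $z\in B$, span an infinite-dimensional subspace of $C(\supp\nu)$.
\item There is $g\in C(\supp\nu)$ with $\int g\,d\nu=0$ and $\rho(Z_\nu\cap\{U_{g\nu}\le0\})\le\delta$.
\item Arbitrarily close to $\nu$ there is $\nu'\in\cP$ such that $H(\nu')\le H(\nu)+\delta$ and $|r-r(\nu)|<\delta$ on a neighborhood of $\nu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The support of $\nu$ is infinite. Otherwise $U_\nu$ would be harmonic and nonconstant on the connected set $\C\setminus\supp\nu$, and $Z_\nu$ would be empty. If the span were finite-dimensional, it would be closed. Differentiating in $z$ at a point $z_0\in B$, we would find all the functions $(z_0-\cdot)^{-m}$, $m\ge1$, in its complexification. These are linearly independent on an infinite set, a contradiction.

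(ii) Let $B_1,\dots,B_N$ be the open disks of radius $\delta/2$ that have centers in the lattice $\frac\delta2\mathbb Z^2$ and lie in $Z_\nu$. Every disk of radius $\delta$ in $Z_\nu$ contains one of them. Using (i), choose successively $z_i\in B_i$ so that $1,\log|z_1-\cdot|,\dots,\log|z_N-\cdot|$ are linearly independent on $\supp\nu$. Their Gram matrix in $L^2(\nu)$ is invertible. So some linear combination $g$ of them satisfies $\int g\,d\nu=0$ and $U_{g\nu}(z_i)=1$ for all $i$.

(iii) Take $g$ from (ii) with $\delta/2$ in place of $\delta$, and let $\nu_t=(1+tg)\nu$. On $Z_\nu$ we have $U_{\nu_t}=tU_{g\nu}$. For small $t>0$, Lemma \ref{lem:semi} therefore gives
\[
r(\nu)-\delta<r(\nu_t)\le\bar r(\nu_t)<r(\nu)+\delta .
\]
By semicontinuity these inequalities persist near $\nu_t$. If $H(\nu)<\infty$, then $H(\nu_t)\to H(\nu)$ as $t\to0$ by dominated convergence.
\end{proof}

The next lemma is the source of the constant $\pi$ in Theorem \ref{thm:uniform}.

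\begin{lemma}\label{lem:entire}
If $F$ is a nonconstant entire function with $|F(\zeta)|\le e^{|\zeta|}$, then $\rho(\{\Re F<0\})\ge\pi/2$.
\end{lemma}

\begin{proof}
If $F$ is a polynomial, then $\{\Re F<0\}$ contains the unbounded part of a sector. So let $F$ be transcendental, with maximal term $m(R)$ and central index $N(R)\to\infty$. Choose $\zeta_R$ where $|F|$ attains its maximum on $\{|\zeta|=R\}$. The Wiman--Valiron theorem \cite{Hayman} provides a set $E\subset[1,\infty)$ with $\int_Edt/t<\infty$ such that
\[
F(\zeta)\sim(\zeta/\zeta_R)^{N(R)}F(\zeta_R)\qquad(R\to\infty,\ R\notin E),
\]
uniformly for $|\zeta-\zeta_R|\le RN(R)^{-2/3}$.

We have $\int_1^RN(t)\,dt/t=\log m(R)-\log m(1)\le R+O(1)$, and $E\cap[1,R]$ has length $o(R)$. Hence there is a sequence $R\to\infty$ outside $E$ along which $\limsup N(R)/R\le1$. Along a subsequence, for some real $\theta$,
\[
\frac{F(\zeta_R+w\zeta_R/N(R))}{|F(\zeta_R)|}\longrightarrow e^{i\theta+w}
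\]
locally uniformly in $w$. The real part of the limit is negative on a strip of width $\pi$. So for any $s<\pi/2$, the set $\{\Re F<0\}$ contains a disk of radius $sR/N(R)$ for all large $R$ in the subsequence.
\end{proof}

We will also use two standard results. Sanov's theorem \cite[Theorem 6.2.10]{DZ} says that $(\mu_n)$ satisfies the large deviation principle in $\cP$ with speed $n$ and rate function $H$, which is convex, lower semicontinuous, and zero only at $\mu$. The second is the Erd\H{o}s--Tur\'an inequality with its sharp leading term \cite[Chapter 1, Corollary 1.1]{Mont}.

\begin{thm}[Erd\H{o}s--Tur\'an inequality]\label{thm:ET}
For points $\xi_1,\dots,\xi_n$ on the unit circle, an arc $J$, and an integer $D\ge1$,
\[
\Big|\frac{\#\{j:\xi_j\in J\}}{n}-\frac{|J|}{2\pi}\Big|\le\frac1{D+1}+3\sum_{\ell=1}^D\frac1\ell\,\Big|\frac1n\sum_{j=1}^n\xi_j^\ell\Big| .
\]
\end{thm}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

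Two facts will be used repeatedly: $\mu_n\to\mu$ almost surely, and the probability measures with bounded density with respect to $\mu$ are dense in $\cP$. These measures have finite entropy.

\textbf{Step 1: Compact sets.}
Consider the set of $\nu$ such that $U_\nu<0$ on $K$ and $U_\nu>0$ on $L$. It is open, by Lemma \ref{lem:semi} and because $L\cap S=\emptyset$, and it contains $\mu$. By Sanov's theorem it contains $\mu_n$ w.o.p. This proves (a).

\textbf{Step 2: Convergence in distribution.}
If $Z=\emptyset$, then (b) and (c) follow at once from \eqref{eq:r}. So in Steps 2--4 we assume $Z\ne\emptyset$. Let $\cF$ be the Fr\'echet space of harmonic functions on $Z$, with the topology of locally uniform convergence. Let $\cF^*$ consist of those functions that vanish identically on no component of $Z$. Define
\[
\Phi(h)=\max\{\rho_-,\rho(\{h<0\})\}\quad(h\in\cF),\qquad G_n=\sqrt n\,U_{\mu_n}|_Z .
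\]
By \eqref{eq:r} and the definition of $\rho_+$,
\begin{equation}\label{eq:Phi}
\rho_n-\Phi(G_n)\to0\ \text{ a.s.},\qquad \rho_-\le\Phi(G_n)\le\rho_+ .
\end{equation}

For $z\in Z$, the variable $G_n(z)$ is a normalized sum of i.i.d.\ centered variables, and $\E G_n(z)^2$ is locally bounded and independent of $n$. By the mean value property, $\E\sup_KG_n^2$ is bounded in $n$ for each compact $K\subset Z$. Thus $(G_n)$ is tight in $\cF$, and the central limit theorem shows that $G_n\to G$ in distribution.

If $h_j\to h$ in $\cF$, then taking limits of disks as in Lemma \ref{lem:semi} gives
\begin{equation}\label{eq:harm}
\rho(\{h<0\})\le\liminf\rho(\{h_j<0\})\le\limsup\rho(\{h_j<0\})\le\rho(\{h\le0\}).
\end{equation}
For $h\in\cF^*$ the two ends agree by the maximum principle. Hence $\Phi$ is continuous at every point of $\cF^*$.

By Lemma \ref{lem:perturb}(i), each component of $Z$ contains points $z_1,z_2$ for which $(G(z_1),G(z_2))$ is a nondegenerate Gaussian vector. There are only countably many components. Therefore, for each fixed $h\in\cF$,
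\begin{equation}\label{eq:nondeg}
\text{almost surely, there is no component of $Z$ on which $G$ is a multiple of $h$.}
\end{equation}
Taking $h=0$ gives $G\in\cF^*$ a.s. The continuous mapping theorem and \eqref{eq:Phi} now show that $\rho_n\to\Phi(G)$ in distribution, and that $\Phi(G)\in[\rho_-,\rho_+]$ a.s.

\textbf{Step 3: The support of the limit law.}
The support $V\subset\cF$ of the law of $G$ is the closure of its Cameron--Martin space \cite[Theorem 3.6.1]{Bog}, which is $\{U_{g\mu}|_Z:g\in L^2(\mu)\}$. In particular, $V$ is a linear space containing $U_\nu|_Z$ for every $\nu\in\cP$. The set $V^*=V\cap\cF^*$ has full measure, so it is dense in $V$. By continuity, $\Phi(V^*)$ is contained in the support of the law of $\Phi(G)$.

The first inequality in \eqref{eq:harm}, applied with $h=U_\nu|_Z$, gives $\sup_{V^*}\Phi\ge\rho_+$. The last one, applied with $h=U_{g\mu}|_Z$ for $g$ as in Lemma \ref{lem:perturb}(ii), gives $\inf_{V^*}\Phi=\rho_-$. Finally, $V^*$ is connected: if $h_0,h_1\in V^*$, then by \eqref{eq:nondeg} the segments $[h_0,G]$ and $[G,h_1]$ lie in $V^*$ almost surely. So $\Phi(V^*)$ is an interval, and (b) follows.

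\textbf{Step 4: Almost sure limit points.}
By \eqref{eq:Phi}, almost surely all limit points lie in $[\rho_-,\rho_+]$. Let $O$ be an open interval that meets $[\rho_-,\rho_+]$. By (b),
\[
\PP(\rho_n\in O\text{ infinitely often})\ge\limsup\PP(\rho_n\in O)>0 .
\]
The event on the left is invariant under finite permutations of the $X_j$. It therefore has probability one, by the Hewitt--Savage zero--one law. Letting $O$ run over intervals with rational endpoints proves (c).

\textbf{Step 5: Large deviations.}
The function $I$ is lower semicontinuous and is infinite outside a bounded set, so it is a good rate function. Let $\Gamma$ be the closure of the graph of $r$ in $\cP\times\R$, a compact set. We claim that
\begin{equation}\label{eq:I}
I(x)=\min\{H(\nu):(\nu,x)\in\Gamma\},
\end{equation}
where $\min\emptyset=\infty$. The inequality $\ge$ follows from the compactness of $\cP$ and the lower semicontinuity of $H$.

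Conversely, suppose that $\nu_j\to\nu$, $r(\nu_j)\to x$ and $H(\nu)<\infty$. By Lemma \ref{lem:perturb}(iii) and the density of the measures of finite entropy, we may assume that $H(\nu_j)<\infty$ for each $j$. Choose $t_j\downarrow0$ with $t_jH(\nu_j)\to0$, and put $\tilde\nu_j=(1-t_j)\nu+t_j\nu_j$. Then $\tilde\nu_j\to\nu$, and $U_{\tilde\nu_j}=t_jU_{\nu_j}$ on $Z_\nu$. Applying \eqref{eq:r} to both sequences gives $r(\tilde\nu_j)\to x$. By convexity, $\limsup H(\tilde\nu_j)\le H(\nu)$. Hence $I(x)\le H(\nu)$, which proves \eqref{eq:I}.

Let $A\subset\R$ be closed. If $\rho_n\in A$, then $\mu_n$ belongs to the closed set $\{\nu:(\nu,x)\in\Gamma\text{ for some }x\in A\}$. Sanov's theorem and \eqref{eq:I} give
\[
\limsup\tfrac1n\log\PP(\rho_n\in A)\le-\inf_AI .
\]
Next let $O$ be open, let $x\in O$ with $I(x)<\infty$, and let $\delta>0$ be so small that $(x-2\delta,x+2\delta)\subset O$. Choose $\nu$ with $|r(\nu)-x|<\delta$ and $H(\nu)\le I(x)+\delta$. Lemma \ref{lem:perturb}(iii) yields $\nu'$ with $H(\nu')\le I(x)+2\delta$ such that $r\in O$ on a neighborhood of $\nu'$. Sanov's theorem gives
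\[
\liminf\tfrac1n\log\PP(\rho_n\in O)\ge-I(x)-2\delta .
\]
Letting $\delta\to0$ completes the proof of the large deviation principle.

By \eqref{eq:I}, we have $I(x)=0$ exactly when $(\mu,x)\in\Gamma$. This forces $x\in[\rho_-,\rho_+]$ by \eqref{eq:r}, and every such $x$ occurs by (c). The theorem is proved. \qed

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

Clearly $\rho_+\le\max\{\rho_-,\rho(Z)\}$. Suppose that the inequality is strict. Then there is a closed disk $B\subset Z$ such that no $U_\nu$, $\nu\in\cP$, is negative throughout $B$. The convex set $\{U_\nu|_B:\nu\in\cP\}$ is thus disjoint from the open cone of negative functions in $C(B)$. The Hahn--Banach theorem gives a probability measure $\sigma$ on $B$ with $\int U_\nu\,d\sigma\ge0$ for all $\nu\in\cP$. Taking point masses for $\nu$, we get $U_\sigma\ge0$ on $S$. But $\int U_\sigma\,d\mu=\int U_\mu\,d\sigma=0$, and $U_\sigma$ is continuous on $S$. Therefore $U_\sigma=0$ on $S$.

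Let $W$ be the component of $Z$ that contains $B$, so that $\partial W\subset S$. The function $U_\sigma$ is harmonic on $\C\setminus B$ and is not constant on any open subset of it. By the maximum principle, $U_\sigma<0$ on $W$, the set $W'=\C\setminus\overline W$ has no bounded component, and $U_\sigma>0$ on $W'$. Hence $S=\partial W=\{U_\sigma=0\}$, and both $W$ and $W'$ are connected.

The gradient of $U_\sigma$ does not vanish on $S$. Indeed, around a critical point there would be at least four sectors of alternating sign. Joining two negative sectors through $W$ would produce a Jordan curve separating two positive sectors, which is impossible since $W'$ is connected. So $S$ is a compact analytic one-dimensional manifold whose complement has two components, that is, an analytic Jordan curve.

On $W'$, the function $U_\sigma$ is the Green function with pole at infinity. Since $U_\sigma(z)=\log|z|+o(1)$, the capacity of $S$ is one. Moreover $U_\mu\ge0$ on $S=\partial W$, so $\iint\log|z-w|\,d\mu\,d\mu\ge0=\log\operatorname{cap}S$. Thus $\mu$ is the equilibrium measure of $S$. Frostman's theorem \cite[Theorem 3.3.4]{Ran} gives $U_\mu\ge0$ everywhere, so $\rho_-=0$.

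By Lemma \ref{lem:perturb}(i), there is $z\in Z$ such that $\log|z-\cdot|$ is not identically zero on $S$. This function has mean zero, so it is negative at some $w\in S$. Taking $\nu=\delta_w$ in the definition of $\rho_+$ shows that $\rho_+>0$. This proves the first assertion.

By Theorem \ref{thm:main}, each of (i) and (ii) is equivalent to $\rho_+=\rho_-$. This equality clearly holds under (iii). If (iii) fails, then $\rho_+>\rho_-$ in both of the alternatives just established. \qed

\section{Proofs of Theorems \ref{thm:uniform} and \ref{thm:tail}}\label{sec:uniform}

From now on we write
\[
k=\frac{\pi}{2\epsilon},\qquad \beta(t)=1-t+t\log t\quad(0<t\le1).
\]
The function $\beta$ decreases from $\beta(0+)=1$ to $\beta(1)=0$. The upper bounds on $Q_n$ rest on two propositions. The first is deterministic.

\begin{prop}\label{prop:sums}
For every $\gamma>0$ there is $k_0$ with the following property. Let $p$ be a monic polynomial of any degree $n$, with zeros $z_j=|z_j|\xi_j\in\overline\D$, where $|\xi_j|=1$. If $k\ge k_0$ and $\rho(\{|p|<1\})\le\pi/(2k)$, then
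\[
\Big|\frac1n\sum_{j=1}^n\xi_j^\ell\Big|\le e^{-k(\beta(\ell/k)-\gamma)}\qquad(1\le\ell\le k).
\]
\end{prop}

The second is an anticoncentration inequality that holds for every distribution on the circle.

\begin{prop}\label{prop:anti}
Let $0<\delta\le1/4$, let $D\ge4$ be an integer, and put $d=\lfloor(1-2\delta)D\rfloor$. If $\xi_1,\dots,\xi_n$ are i.i.d.\ points on the unit circle and $0\le\tau\le\delta/(6D^2)$, then
\[
\PP\Big(\max_{1\le\ell\le D}\Big|\frac1n\sum_{j=1}^n\xi_j^\ell\Big|\le\tau\Big)\le e\sqrt n\left(\frac{1+C_\delta d^4n\tau}{\sqrt{\max\{2\pi,\ \pi\delta n/d\}}}\right)^{d},
\]
where $C_\delta$ depends only on $\delta$.
\end{prop}

We first deduce the theorems from these propositions.

\begin{proof}[Proof of Theorem \ref{thm:tail}]
\textbf{Step 1: Upper bounds on $Q_n$.}
Fix $t\in(0,1)$, $\gamma\in(0,\beta(t))$ and $\delta\in(0,1/4]$. Put $D=\lfloor tk\rfloor$ and $\tau=e^{-k(\beta(t)-\gamma)}$, so that $d\sim(1-2\delta)tk$. Apply the two propositions with $\xi_j=X_j/|X_j|$, taking $\xi_j=1$ if $X_j=0$. For all large $k$ we obtain
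\begin{equation}\label{eq:master}
-\log Q_n(\epsilon)\ge\frac d2\log\max\Big\{2\pi,\frac{\pi\delta n}{d}\Big\}-d\log(1+C_\delta d^4n\tau)-\log(e\sqrt n).
\end{equation}

In part (b) we have $k/\log n\to\infty$ and $n/k\to\infty$. The last two terms in \eqref{eq:master} are then $o(d)$, and
\[
-\log Q_n(\epsilon)\ge(1-o(1))(1-2\delta)\,t\cdot\frac k2\log\frac nk .
\]
Letting $t\to1$ and $\delta\to0$ gives the lower bound on $-\log Q_n$ in (b).

In part (a) we have $(\frac12+\eta')\log n\le k\le n$ for some $\eta'\in(0,1)$ depending on $\eta$. Take $\delta=1/4$, and take $t$ and $\gamma$ so small that $(\beta(t)-\gamma)(\frac12+\eta')\ge\frac12(1+\eta')$. Then $n\tau\le n^{(1-\eta')/2}$. If $k\le\log^2n$, the right side of \eqref{eq:master} is at least $(\eta'/2-o(1))\,d\log n$. If $k>\log^2n$, its last two terms are $o(d)$, and its first term is at least $c\,d\log(n\epsilon)$. In both cases $-\log Q_n(\epsilon)\ge c\,\epsilon^{-1}\log(n\epsilon)$.

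\textbf{Step 2: A polynomial with multiple zeros and small inradius.}
Let $0<\gamma\le1/2$. Consider
\[
q(z)=(z^M-1)^m(z^{M'}-1),\qquad 2\le M\le M'<2M,\qquad m\gamma\sin\gamma\ge1 .
\]
We claim that
\begin{equation}\label{eq:q}
\rho(\{|q|<1\})\le\frac{2^{1/M}(\pi/2+\gamma)+4\gamma}{M}.
\end{equation}
Write $s=|z|^M$, and note that $|z^{M'}-1|\ge|1-s|$. In particular $|q|\ge1$ when $s\ge2$. On the union of closed sectors $\Sigma=\{z:|\arg(-z^M)|\le\pi/2-\gamma\}\cup\{0\}$ we have $|z^M-1|\ge1+s\sin\gamma$. Hence, on $\Sigma$,
\[
|q(z)|\ge(1+ms\sin\gamma)\,|1-s|\ge1\qquad\text{if }|1-s|\ge\gamma .
\]
Moving radially, we see that every point of $\Sigma$ is within distance $4\gamma/M$ of a point where $|q|\ge1$. So if we decrease the radius of a disk in $\{|q|<1\}$ by $4\gamma/M$, the resulting open disk misses $\Sigma$. It then lies in a sector of opening $(\pi+2\gamma)/M$, and its center has modulus at most $2^{1/M}$. This proves \eqref{eq:q}.

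\textbf{Step 3: Lower bounds on $Q_n$.}
Let $q$ be a monic polynomial of degree $n$ whose distinct zeros have multiplicities $n_i$, and let $\mu$ be its normalized zero counting measure. Since $n!\ge n^ne^{-n}$ and $j!\le e\sqrt j\,j^je^{-j}$,
\begin{equation}\label{eq:multi}
\PP(p_n=q)=\frac{n!}{n^n}\prod_i\frac{n_i^{n_i}}{n_i!}\ge\prod_i\frac1{e\sqrt{n_i}} .
\end{equation}
Fix $\delta>0$, let $M=\lceil(1+\delta)k\rceil$, and write $n=mM+M'$ with $M\le M'<2M$. If $k$ and $n/k$ exceed a constant depending on $\delta$, then \eqref{eq:q}, with $\gamma$ small, shows that the polynomial of Step 2 has inradius at most $\epsilon$. It has at most $3M$ distinct zeros. At most $M$ of them are multiple, with multiplicities at most $m+1\le n/M$. By \eqref{eq:multi},
\[
-\log Q_n(\epsilon)\le\frac M2\log\frac nM+3M .
\]
Letting $\delta\to0$ finishes the proof of (b). Taking $\delta=1$ finishes the proof of (a) when $n/k$ exceeds an absolute constant.

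For the remaining values of $k$, take $q=z^n-1$. Its lemniscate lies in $\{\Re z^n>0,\ |z|^n<2\}$, so its inradius is at most $2^{1/n}\pi/(2n)$. This is at most $\epsilon$ for large $n$. Then \eqref{eq:multi} gives $-\log Q_n(\epsilon)\le n$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Part (a) is the case $\epsilon=(\pi-\eta)/\log n$ of Theorem \ref{thm:tail}(a). Since $0\le\rho_n\le2$, the asymptotics of $\inf_\mu\E\rho_n$ follow from (a) and (b). It remains to prove (b). We realize a prescribed harmonic function as the potential of a measure on the circle, a device used for the area problem in \cite{Wagner} and \cite{KLRarea}.

Fix a small $\delta>0$, and set
\[
\kappa=(\tfrac12-\delta)\log n,\qquad A=\kappa^{-3}e^{-\kappa},\qquad h(x+iy)=A\sin(\kappa x)\sinh(\kappa y).
\]
The function $h$ is harmonic and vanishes at $0$. On $\overline\D$ we have $|h|\le\kappa^{-3}$ and $|\nabla h|\le\kappa^{-2}$. For large $n$,
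\[
d\mu=\big(1-2\partial_rh(e^{i\theta})\big)\frac{d\theta}{2\pi}
\]
is therefore a probability measure on the circle with density at most $2$. Expanding the logarithmic kernel in a Fourier series gives
\[
U_\mu(z)=h(z)\quad(|z|\le1),\qquad U_\mu(z)=\log|z|+h(1/\bar z)\quad(|z|>1).
\]

Let $s=(1+\delta)\pi/(2\kappa)$. We claim that, for large $n$, every closed disk of radius $s$ contains a point where $U_\mu\ge c_\delta A$. If the disk contains a point with $|z|\ge1+\kappa^{-2}$, then $U_\mu(z)\ge\log(1+\kappa^{-2})-\kappa^{-3}\ge A$. Otherwise, the concentric disk of radius $s-\kappa^{-2}\ge(1+\delta/2)\pi/(2\kappa)$ lies in $\D$. This smaller disk contains a horizontal segment of length $(1+\delta/4)\pi/\kappa$ on which $|\kappa y|$ is bounded below by a positive constant depending on $\delta$. On that segment $\sin(\kappa x)$ takes a value at least $\sin(\pi\delta/8)$ and a value at most $-\sin(\pi\delta/8)$. The claim follows.

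Take a $\kappa^{-2}$-net of $O(\kappa^4)$ points in $\{|z|\le2\}$, a set which contains $\Lambda_n$. In the disk of radius $s$ around each net point, choose a test point with $U_\mu\ge c_\delta A$. The variance of $\log|z-X_1|$ is bounded by an absolute constant for $|z|\le3$. By Chebyshev's inequality, the probability that some test point belongs to $\Lambda_n$ is at most
\[
\frac{C_\delta\,\kappa^4}{nA^2}=C_\delta\,\kappa^{10}n^{-2\delta}\le n^{-\delta}.
\]
If no test point belongs to $\Lambda_n$, then $\rho_n\le s+\kappa^{-2}$. For small $\delta$ and large $n$, this is at most $(\pi+\eta)/\log n$.
\end{proof}

\section{Proof of Proposition \ref{prop:sums}}\label{sec:sums}

We may assume $\gamma<1/4$, and it suffices to prove the bound with $7\gamma$ in place of $\gamma$. Consider the holomorphic function on $\D$
\[
f(z)=\frac1n\sum_{j=1}^n\log(1-\bar z_jz)=-\sum_{\ell\ge1}\frac{z^\ell}{\ell}\cdot\frac1n\sum_{j=1}^n\bar z_j^{\,\ell}.
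\]
It satisfies $f(0)=0$ and $|f(z)|\le-\log(1-|z|)$. The identity
\begin{equation}\label{eq:blaschke}
|1-\bar z_jz|^2-|z-z_j|^2=(1-|z|^2)(1-|z_j|^2)
\end{equation}
shows that $\frac1n\log|p|\le\Re f$ on $\D$. Hence $\rho(\{z\in\D:\Re f(z)<0\})\le\pi/(2k)$.

\textbf{Step 1: Exponential decay of $f$.}
We show that, for large $k$,
\begin{equation}\label{eq:decay}
|f(z)|\le e^{-k(1-|z|-4\gamma)}\qquad(|z|\le1-\gamma).
\end{equation}
Assume $f\not\equiv0$, put $\lambda=(1-\gamma)k$, and let $w$ be a point where $|f(z)|e^{-\lambda|z|}$ attains its maximum over $\{|z|\le1-\gamma\}$. If $|w|\ge1-2\gamma$, then
\[
|f(z)|\le\log(1/\gamma)\,e^{\lambda(|z|-1+2\gamma)}\qquad(|z|\le1-\gamma),
\]
and \eqref{eq:decay} follows for large $k$.

Suppose instead that $|w|<1-2\gamma$ for a sequence of polynomials with $k\to\infty$. The functions
\[
F_k(\zeta)=\frac{f(w+\zeta/\lambda)}{|f(w)|},\qquad|\zeta|\le\gamma\lambda,
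\]
satisfy $|F_k(\zeta)|\le e^{|\zeta|}$ by the maximality of $w$. Since $f(0)=0$, we have $w\ne0$. The gradient of $\log|f(z)|-\lambda|z|$ therefore vanishes at $w$, which gives $|F_k'(0)|=1$. By Montel's theorem, a subsequence converges locally uniformly to a nonconstant entire function $F$ with $|F(\zeta)|\le e^{|\zeta|}$. By Lemma \ref{lem:entire}, $\Re F<0$ on a closed disk of some radius $s>(1-\gamma)\pi/2$. For large $k$ in the subsequence, $\Re f$ is then negative on a disk in $\D$ of radius $s/\lambda>\pi/(2k)$. This contradiction proves \eqref{eq:decay}.

\textbf{Step 2: The power sums of the zeros.}
Let $1\le\ell\le k$ and $t=\ell/k$. Cauchy's estimate on the circle $|z|=(1-\gamma)t$ and \eqref{eq:decay} give
\begin{equation}\label{eq:cauchy}
\Big|\frac1n\sum_jz_j^\ell\Big|\le\ell\,\big((1-\gamma)t\big)^{-tk}e^{-k(1-t-4\gamma)}\le k\,e^{-k(\beta(t)-6\gamma)} .
\end{equation}

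\textbf{Step 3: Projection to the circle.}
The bound on the inradius provides a point $v$ with $|v|\le\pi/k$ and $|p(v)|\ge1$. For large $k$ we have $|v|\le\gamma$. Using \eqref{eq:blaschke} and $\log(1/x)\ge(1-x^2)/2$, we find
\[
\log\frac{|1-\bar z_jv|}{|v-z_j|}\ge\frac{(1-|v|^2)(1-|z_j|^2)}{2|1-\bar z_jv|^2}\ge\frac{1-|z_j|}4 .
\]
Averaging over $j$ and applying \eqref{eq:decay},
\[
\frac1{4n}\sum_j(1-|z_j|)\le\Re f(v)-\frac1n\log|p(v)|\le e^{-k(1-5\gamma)} .
\]
Since $|\xi_j^\ell-z_j^\ell|\le k(1-|z_j|)$ and $\beta\le1$, this and \eqref{eq:cauchy} yield
\[
\Big|\frac1n\sum_j\xi_j^\ell\Big|\le5k\,e^{-k(\beta(t)-6\gamma)}\le e^{-k(\beta(t)-7\gamma)}
\]
for large $k$. \qed

\section{Proof of Proposition \ref{prop:anti}}\label{sec:anti}

We show that the power sums nearly determine the numbers of points in $d$ separate arcs. The argument is a monotonicity argument in the spirit of Erd\H{o}s's solution of the Littlewood--Offord problem \cite{Erdos}.

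Call a finite multiset on the circle \emph{admissible} if it has exactly $n$ points and its power sums of orders $1,\dots,D$ have modulus at most $n\tau$. Consider the disjoint arcs
\[
J_i=\{e^{\sqrt{-1}\,\theta}:|\theta-2\pi i/d|\le(1-\delta)\pi/d\},\qquad i=1,\dots,d .
\]

\textbf{Step 1: Every arc is well occupied.}
By Theorem \ref{thm:ET}, the number $n_i$ of points of an admissible multiset in $J_i$ satisfies
\[
\frac{n_i}n\ge\frac{1-\delta}d-\frac1{D+1}-3D\tau\ge\frac{\delta}{2d}.
\]
As $n_i$ is an integer,
\begin{equation}\label{eq:occupied}
n_i\ge\max\{1,\delta n/(2d)\}.
\end{equation}

\textbf{Step 2: Comparing two admissible multisets.}
Suppose that two admissible multisets agree outside $\bigcup_iJ_i$, and that within each $J_i$ one of them is contained in the other. We claim that their occupation numbers satisfy
\begin{equation}\label{eq:rigid}
\sum_{i=1}^d|n_i-n_i'|\le\frac{4d^4n\tau}{b},\qquad b=\frac{1-\cos\pi\delta}2 .
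\end{equation}
We use the following test functions, which are versions of Selberg's minorant:
\[
T_i(\theta)=\frac{1+\cos d\theta}{\cos(\theta-2\pi i/d)-\cos(\pi/d)} .
\]
In terms of $x=\cos(\theta-2\pi i/d)$, the numerator is $1+\mathcal T_d(x)$, where $\mathcal T_d$ is the Chebyshev polynomial. It has a double zero at $x=\cos(\pi/d)$. Hence $T_i$ is a trigonometric polynomial of degree $d-1$ that vanishes at all odd multiples of $\pi/d$. Markov's inequality $|\mathcal T_d'|\le d^2$ gives $|T_i|\le d^2$. The sum $\sum_iT_i$ has period $2\pi/d$ and degree less than $d$, so it is constant. Evaluating at $\pi/d$ shows that $\sum_iT_i=0$. Finally, $T_i\le-b$ on $J_j$ for $j\ne i$, since there the numerator is at least $2b$ and the denominator lies in $[-2,0)$.

Let $\sigma$ be the difference of the two counting measures. It has total mass zero, it is carried by the arcs, and it has constant sign on each arc. We may assume $\sigma\ne0$. Then the set $A=\{i:n_i>n_i'\}$ and its complement are both nonempty. The trigonometric polynomial
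\[
T=\sum_{i\in A}T_i=-\sum_{i\notin A}T_i
\]
is at least $b$ on the arcs indexed by $A$, and at most $-b$ on the others. Its Fourier coefficients have modulus at most $d^3$. The Fourier coefficients of $\sigma$ of orders less than $d$ have modulus at most $2n\tau$. Therefore
\[
b\sum_i|n_i-n_i'|\le\int T\,d\sigma\le2d\cdot d^3\cdot2n\tau,
\]
which is \eqref{eq:rigid}.

\textbf{Step 3: Poissonization.}
Let $\nu$ be the law of $\xi_1$, and let $\Pi$ be a Poisson process with intensity $n\nu$. It has exactly $n$ points with probability at least $1/(e\sqrt n)$, and on that event it is distributed as $\{\xi_1,\dots,\xi_n\}$. So the probability in the proposition is at most $e\sqrt n\,\PP(\Pi\text{ is admissible})$.

By \eqref{eq:occupied}, we may assume that $\nu(J_i)>0$ for every $i$. Construct $\Pi\cap J_i$ as the first $N_i$ terms of an i.i.d.\ sequence with law $\nu(\,\cdot\mid J_i)$, where $N_i$ is an independent Poisson variable with mean $n\nu(J_i)$. Condition on these $d$ infinite sequences and on the points of $\Pi$ outside the arcs. The $N_i$ remain independent Poisson variables, and they now determine $\Pi$.

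Step 2 applies to any two values of $(N_1,\dots,N_d)$ for which $\Pi$ is admissible. There are thus at most $(1+8d^4n\tau/b)^d$ such values. Whatever the mean of $N_i$, for each integer $j\ge1$ we have
\[
\PP(N_i=j)\le\frac{j^je^{-j}}{j!}\le\frac1{\sqrt{2\pi j}} .
\]
By \eqref{eq:occupied}, each of these values therefore has probability at most $\max\{2\pi,\pi\delta n/d\}^{-d/2}$. Summing over them proves the proposition, with $C_\delta=8/b$. \qed

\end{document}
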